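\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Accelerated shock-capturing schemes]{Accelerated shock-capturing schemes for hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-discrete conservative schemes for hyperbolic systems are shown to admit an error expansion to every order in the mesh size on both sides of a moving shock. Richardson extrapolation therefore recovers the solution and the shock position to any order. The shock may have any strength if its numerical profile is spectrally stable, and this condition is verified for weak shocks of schemes with first order dissipation at the shock. The first coefficient of the expansion accounts for the first order error observed behind shocks in high order computations.
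\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the accuracy of conservative difference schemes for a strictly hyperbolic system whose solution contains a moving shock. For smooth solutions the error of a stable scheme has an expansion in powers of the mesh size $h$, as shown by Strang \cite{St}. Behind a shock the situation is different. Engquist and Sj\"ogreen \cite{ES} and Casper and Carpenter \cite{CC} found that schemes of high formal order are often only first order accurate there, even at a fixed distance from the shock. Recent experiments can be found in \cite{CKKO}. The explanation is that errors leave the shock layer along outgoing characteristics. It was developed in \cite{KEN} and \cite{SK} by matched asymptotic expansions for a viscous equation which models the scheme. This leaves the questions whether the schemes themselves have such expansions, and whether high order accuracy can be recovered from them.

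For viscous approximations, matched expansions were justified by Goodman and Xin \cite{GX} for weak shocks and by Rousset \cite{Ro} for spectrally stable strong shocks. The method was applied to the Lax--Wendroff scheme in \cite{EY}, and to scalar shocks smeared over a growing number of cells in \cite{GU}. For semi-discrete schemes for systems, shock profiles of constant speed were constructed in \cite{BH}, and their stability was proved in \cite{BHR} and \cite{BHSZ}. Bianchini \cite{Bi} proved convergence of the semi-discrete upwind scheme for data of small variation. We know of no earlier proof of an all-order error expansion for a nonlinear system with a curved shock captured in a layer of width $O(h)$.

Theorem \ref{main} gives such an expansion for smooth dissipative schemes of any order and shocks of any strength, assuming that the frozen profiles exist and are spectrally stable. By Corollary \ref{extrap}, computations on $J+1$ meshes then determine the solution in $L_1$, and the position of the shock, with error $O(h^{J+1})$. Corollary \ref{crit} says exactly when a high order scheme drops to first order. Theorem \ref{weak} removes the assumption on the profiles for weak shocks of schemes with first order dissipation at the shock. Theorem \ref{gas} proves the first order downstream error for a class of hybrid schemes for the Euler equations.

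The results have the following limits. We treat one shock of non-zero speed, and the scheme starts from its own profile. For strong shocks, and for schemes such as WENO with only high order dissipation, existence and spectral stability of the profile remain assumptions. Time steps of size $h^{1+\epsilon}$ are covered by Remark \ref{RK}. A fixed Courant number is not, and resonances between the shock and the grid are known to occur in that case \cite{BBJ}.

The matching procedure is that of \cite{GX}, carried out for a primitive of the solution. As in \cite{St} and \cite{GM}, we read the lattice equation at every real point and expand it in $h$. The main step is Theorem \ref{stab}, which derives a bound uniform in $h$ from the frozen spectral condition. It combines exponential weights in the manner of \cite{Sa} near the shock with energy estimates away from it, and needs no Green's function bounds.

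We end with some notation. For a function $V$ of $y$ set
\[
DV(y)=V(y+\tfrac12)-V(y-\tfrac12),\qquad \cA V(y)=\int_{y-1/2}^{y+1/2}V(y')\,dy'.
\]
Thus $\cA V'=DV$. For a function of $x$ set $D_hU(x)=h^{-1}(U(x+\frac h2)-U(x-\frac h2))$. By $|V|_*(y)$ we mean the sum of $|V(y+m)|$ over those $m\in\frac12\bZ$, $|m|\le m_0$, for which it is defined, where $m_0$ depends only on the stencil. The norm in $\ell_2$ or $L_2(\bR)$ is $\|\cdot\|$. Positive constants $c$, $C$, and also $m_0$, may vary between formulas and never depend on $h$.

\section{Framework and main results}

Let $\cU\subset\bR^n$ be open and convex, and let $f:\cU\to\bR^n$ be smooth. We consider
\begin{equation}\label{pde}
\partial_tu+\partial_xf(u)=0,\qquad (t,x)\in[0,T]\times\bR,
\end{equation}
where $f'(v)$ has real eigenvalues $\lambda_1(v)<\dots<\lambda_n(v)$. Smooth left eigenvectors $l_i(v)$ form the rows of a matrix $L(v)$, and $r_i(v)$ are the columns of $L(v)^{-1}$.

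\begin{assumption}\label{Au}
The function $u$ is a $\cU$-valued weak solution of \eqref{pde}, smooth up to a smooth curve $x=\xi(t)$ from both sides, with $\xi(0)=0$. On each side it is constant near $(0,0)$ and for large $|x|$. The speed $s=\xi'$ does not vanish, and for some $p$ the traces $u_\pm(t)=u(t,\xi(t)\pm0)$ satisfy Lax's inequalities
\[
\lambda_p(u_+)<s<\lambda_p(u_-),\qquad\lambda_{p-1}(u_-)<s<\lambda_{p+1}(u_+),
\]
where $\lambda_0=-\infty$ and $\lambda_{n+1}=\infty$.
\end{assumption}

Jumps across the curve are written as $[u]=u_+-u_-$. Set $\varepsilon_i^\pm=\operatorname{sgn}(\lambda_i(u_\pm)-s)$. The pair $(i,\pm)$ is \emph{outgoing} if $\varepsilon_i^\pm=\pm1$, and \emph{incoming} otherwise.

Let $K\subset\bZ+\frac12$ be finite. The scheme for $u^h_j(t)\approx u(t,jh)$, $j\in\bZ$, is
\begin{equation}\label{scheme}
\frac{du^h_j}{dt}+\frac{F_{j+1/2}-F_{j-1/2}}h=0,\qquad
F_m=F\big(t,mh;(u^h_{m+k})_{k\in K}\big).
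\end{equation}
Let $A_k(t,x,v)$ be the derivative of $F$ in its argument $v_k$, evaluated at $(v,\dots,v)$.

\begin{assumption}\label{AF}
The flux $F$ is smooth and $F(t,x;v,\dots,v)=f(v)$. It does not depend on $(t,x)$ near $(0,0)$, nor on $x$ for large $|x|$. The matrices $LA_kL^{-1}=\operatorname{diag}(a_{1k},\dots,a_{nk})$ are diagonal, and the symbols
\[
\widehat P_i(t,x,v,\theta)=2\ii\sin(\theta/2)\sum_{k\in K}a_{ik}(t,x,v)e^{\ii k\theta},\qquad\theta\in\bR,
\]
have non-negative real parts. For some integer $\ell\ge1$ we have $\Re\widehat P_i\ge c\sin^{2\ell}(\theta/2)$ when $(t,x,v)$ is near one of the points $(t,\xi(t),u_\pm(t))$.
\end{assumption}

This holds for the Lax--Friedrichs flux, with $\ell=1$. It holds with $\ell=3$ for the fifth order WENO flux of \cite{JS} with global Lax--Friedrichs splitting and a fixed positive regularisation parameter in the weights. The dependence on $(t,x)$ allows viscosity to be applied only near the shock.

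We write $F[V](y)=F((V(y+k))_{k\in K})$, and $F'[V]$ for the derivative of this map. Omitted arguments $(t,x)$ are equal to $(t,\xi(t))$. A \emph{profile} at time $t$ is a solution of
\begin{equation}\label{prof}
F[\cA\psi]-s\psi=q:=f(u_\pm)-su_\pm,\qquad\psi(\pm\infty)=u_\pm .
\end{equation}
Then $\varphi=\cA\psi$ satisfies $s\varphi'=DF[\varphi]$, so it is a travelling wave of the scheme frozen at $(t,\xi(t))$. The linearisation about it, in integrated form, is
\[
\cL_tW=sW'-F'[\varphi]DW .
\]
For $\beta>0$ fix a smooth invertible matrix $\Gamma(t,y)$ equal to $\operatorname{diag}(e^{-\varepsilon_i^\pm\beta y})L(u_\pm)$ for $\pm y\ge1$. Let $X_{t,\beta}$ be the space with norm $\|W\|_{t,\beta}=\|\Gamma W\|$.

\begin{assumption}\label{AP}
There are profiles $\psi(t,y)$, smooth in $(t,y)$ and independent of $t$ for small $t$, with $\varphi$ taking values in $\cU$. For some $\alpha>0$, the function $\psi-u_\pm$ and all its derivatives are $O(e^{-\alpha|y|})$ as $y\to\pm\infty$. For all sufficiently small $\beta>0$, none of the operators $\cL_t$ has an eigenvalue $z$ with $\Re z\ge0$ in $X_{t,\beta}$.
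\end{assumption}

Let $\psi_0(t,y)=u_\pm(t)$ for $\pm y>0$. The \emph{excess mass} of the profile is
\[
M(t)=\int_\bR(\psi-\psi_0)(t,y)\,dy .
\]
We start the scheme from the cell averages of the data, with the jump replaced by the profile:
\begin{equation}\label{ini}
u^h_j(0)=\int_{j-1/2}^{j+1/2}\big(u(0,hy)+(\psi-\psi_0)(0,y)\big)\,dy .
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{Au}--\ref{AP} hold. There are functions $u_0=u,u_1,u_2,\dots$, independent of $h$ and smooth up to the shock from both sides, with the following property. For each integer $J\ge0$ and all small $h$, problem \eqref{scheme}, \eqref{ini} has a solution on $[0,T]$, and
\begin{equation}\label{exp}
\Big|u^h_j(t)-\sum_{k=0}^Jh^ku_k(t,jh)\Big|\le C\big(h^{J+1}+e^{-c|jh-\xi(t)|/h}\big)
\end{equation}
for all $t\in[0,T]$ and $j\in\bZ$.
\end{theorem}

Define $c_0,\dots,c_J$ by the Vandermonde system $\sum_mc_m2^{-mk}=\delta_{k0}$, $0\le k\le J$, and set
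\[
\tilde u^h_j=\sum_{m=0}^Jc_m\,u^{h/2^m}_{2^mj}.
\]

\begin{corollary}\label{extrap}
Under Assumptions \ref{Au}--\ref{AP}, $|\tilde u^h_j(t)-u(t,jh)|$ is bounded by the right-hand side of \eqref{exp}. Let $X$ be so large that $(-X,X)$ contains the shock and $u$ is locally constant outside it. From the computed values at time $t$ and the data one can construct a point $\hat\xi$ and a piecewise polynomial $\hat u$ such that
\[
|\hat\xi-\xi(t)|+\|\hat u-u(t,\cdot)\|_{L_1(-X,X)}\le Ch^{J+1}.
\]
\end{corollary}

\begin{corollary}\label{crit}
Let Assumptions \ref{Au}--\ref{AP} hold, and let the scheme be at least of second order, that is, $\sum_kkA_k=0$. Then $u_1$ vanishes identically if and only if $M(t)-M(0)$ is a multiple of $[u](t)$ for every $t$.
\end{corollary}

The next two theorems make no assumption on profiles.

\begin{theorem}\label{weak}
Let Assumptions \ref{Au} and \ref{AF} hold. Let $v_*\in\cU$ satisfy $\lambda_p(v_*)\ne0$, $(\nabla\lambda_p\cdot r_p)(v_*)\ne0$ and
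\[
\Re\widehat P_i(t,\xi(t),v_*,\theta)\ge c_*\sin^2(\theta/2)\quad\text{for all }i,t,\theta,
\]
with $c_*>0$. Then Assumption \ref{AP} holds if $|u_\pm(t)-v_*|\le\delta_0$ for all $t$. Here $\delta_0>0$ depends only on $f$, $v_*$, $c_*$, $K$ and bounds for the derivatives of $F(t,\xi(t);\cdot)$ near $(v_*,\dots,v_*)$.
\end{theorem}

Finally, consider the Euler equations of an ideal gas, where $u$ consists of the density $\rho$, the momentum and the energy. Take the hybrid flux
\begin{equation}\label{hyb}
F=\sum_ke_kf(v_k)-\mu\,\vartheta(t,x)(v_{1/2}-v_{-1/2}),\qquad e_{-k}=e_k,\quad\sum_ke_k=1,\quad\mu>0.
\end{equation}
Its central part may have any even order. The smooth switch $\vartheta$ takes values in $[0,1]$, equals $1$ near the shock, and vanishes for $|x-\xi(t)|\ge d$.

\begin{theorem}\label{gas}
Let $u$ be a solution of the Euler equations satisfying Assumption \ref{Au}, with $p=1$ or $3$, whose shock is weak in the sense of Theorem \ref{weak} for the flux \eqref{hyb}. Translate the profiles so that the density component of $M(0)$ is zero. Suppose that $[\rho](t_0)\ne[\rho](0)$. Then there are $c,d_0>0$ and a compact interval $\mathcal I$, strictly downstream of $\xi(t_0)$, such that for every switch with $d\le d_0$
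\[
\liminf_{h\to0}\ h^{-1}\max_{jh\in\mathcal I}|u^h_j(t_0)-u(t_0,jh)|\ge c .
\]
\end{theorem}

Thus narrowing the viscous zone does not remove the first order error, whereas extrapolation does.

\section{Preliminaries}

Assumptions \ref{Au}--\ref{AP} are in force until the end of Section \ref{secproof}. At $\pm\infty$ the operator $\cL_t$ is diagonal in the basis $r_i(u_\pm)$, with symbols
\[
\omega_i^\pm(\theta)=\ii s\theta-\widehat P_i(t,\xi,u_\pm,\theta).
\]
Dropping the indices, we have $\omega(0)=0$, $\omega'(0)=-\ii(\lambda-s)$, $\omega(\theta+2\pi)=\omega(\theta)+2\pi\ii s$, and $\Re\omega<0$ on $\bR\setminus2\pi\bZ$. Taylor's formula near $\theta=0$ and continuity elsewhere give, for small $\beta>0$,
\begin{equation}\label{gap}
\Re\omega(\theta-\ii\varepsilon\beta)\le-c\beta,\qquad\theta\in\bR .
\end{equation}
Since $s\ne0$, the only real zero of $\omega$ is the simple zero at $0$. Hence for small $\beta$
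\begin{equation}\label{mult}
\theta/\omega(\theta)\ \text{ is analytic and bounded for }|\Im\theta|\le\beta,
\end{equation}
and so are its derivatives in $t$. We fix smooth functions $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(y)=1$ for $\pm y\ge1$.

\begin{lemma}\label{frozen}
Let $\beta>0$ be small. Then $\Gamma\cL_t\Gamma^{-1}:H^1\to L_2$ is invertible. Moreover, for fixed $t$ and $y_0\in\bR$, the solutions on $\bZ+\frac12$ of
\begin{equation}\label{frozeneq}
\partial_\sigma W+F'[\varphi(t,\cdot-y_0-s\sigma)]DW=0
\end{equation}
satisfy $\|W(\sigma)\|_{t,\beta}\le Ce^{-c\sigma}\|W(0)\|_{t,\beta}$. Here the norm is that of $\ell_2$ with the weight $\Gamma(t,\cdot-y_0-s\sigma)$, and $c,C$ do not depend on $t$ or $y_0$.
\end{lemma}

\begin{proof}
For $2\beta<\alpha$ the operator $\tilde\cL=\Gamma\cL_t\Gamma^{-1}$ is $s\partial_y$ plus a finite sum of integer shifts with bounded smooth coefficients. These coefficients have limits at $\pm\infty$, and the limiting operators $\tilde\cL^\pm$ have the symbols in \eqref{gap}. Let $\Re z\ge0$. Multiplication by a bounded function vanishing at infinity is compact from $H^1$ to $L_2$. Therefore $\sum_\pm\chi_\pm(z-\tilde\cL^\pm)^{-1}\chi_\pm$ inverts $z-\tilde\cL$ modulo compact operators. So $z-\tilde\cL$ is Fredholm, and its index is zero because it is invertible for large $\Re z$. By Assumption \ref{AP} it is invertible.

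Conjugation by $e^{2\pi\ii y}$ changes $z$ by $2\pi\ii s$. By compactness the resolvent is thus bounded on $\Re z\ge0$, uniformly in $t$. Also $\|e^{\sigma\tilde\cL}\|\le e^{C\sigma}$. By the Gearhart--Pr\"uss theorem, a Hilbert space semigroup with these two bounds decays exponentially, with constants depending only on the bounds \cite{HS}.

After the translation $y\mapsto y-s\sigma$, the equation $\partial_\sigma W=\cL_tW$ decouples over the cosets of $\bZ$ into the equations \eqref{frozeneq}. Hence $\|e^{\sigma\tilde\cL}\|$ is the essential supremum over $y_0$ of the norms of their solution operators. These norms are continuous in $y_0$, so the bound holds for every $y_0$.
\end{proof}

Let $\cE$ be the set of smooth functions of $(t,y)$ which, together with all their derivatives, are $O(e^{-\alpha'|y|})$ for some $\alpha'>0$ depending on the function.

\begin{lemma}\label{inner}
For $g\in\cE$ there is a smooth $W$ with $\cL_tW=g$ and $W'\in\cE$. If $g=0$ for small $t$, then $W=0$ for these $t$.
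\end{lemma}

\begin{proof}
Take $\beta$ small compared with $\alpha$ and with the decay rate of $g$. Lemma \ref{frozen} gives a unique solution $W\in X_{t,\beta}$. The operator $\tilde\cL$ is smooth in $t$, and the equation expresses $W'$ through shifts of $W$. So $\Gamma W$ is smooth in $t$ with values in every $H^k$.

Put $w=\chi_\pm l_i(u_\pm)W$. Then $\omega_i^\pm(-\ii\partial_y)w=\tilde g$, where $\tilde g$ consists of $\chi_\pm l_ig$ and of shifts of $W$ with coefficients $O(e^{-\alpha|y|})$. Thus $\cosh(\beta y)\tilde g$ is smooth in $t$ with values in every $H^k$. On the line $\Im\theta=-\varepsilon_i^\pm\beta$, the Fourier transform of $w'$ is that of $\tilde g$ multiplied by $\ii\theta/\omega_i^\pm(\theta)$. By \eqref{mult} we may move this line across the strip, so $\cosh(\beta y)w'$ has the same property as $\cosh(\beta y)\tilde g$. Hence $W'\in\cE$.
\end{proof}

\begin{lemma}\label{outer}
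Let $G$ be smooth up to the shock from both sides, and zero near $(0,0)$ and for large $|x|$. Let $m(t)$ be smooth, and constant for small $t$. Then the problem
\begin{equation}\label{trans}
\partial_tV+f'(u)\partial_xV=G\ \ (x\ne\xi),\qquad[V]-m\in\bR[u],\qquad V(0,x)=m(0)1_{x>0}
\end{equation}
has a unique solution smooth up to the shock. On each side it keeps its initial value near $(0,0)$ and for large $|x|$. If $m=0$, then $\|V(t)\|\le C\int_0^t\|G(t')\|\,dt'$.
\end{lemma}

\begin{proof}
Suppose that $v_+-v_-=\eta[u]$, where $v_\pm$ is a combination of the outgoing vectors $r_i(u_\pm)$. Differentiating \eqref{prof} gives $\cL_t\psi=0$. So $W=v_-+\eta(\psi-u_-)$ satisfies $\cL_tW=0$. It tends exponentially to $v_\pm$, and therefore lies in $X_{t,\beta}$. By Assumption \ref{AP} it vanishes, whence $v_\pm=0$ and $\eta=0$.

The $n-1$ outgoing vectors and $[u]$ thus form a basis of $\bR^n$. The jump condition is consequently equivalent to prescribing the outgoing characteristic components of the traces of $V$ as affine functions of the incoming ones. This is a non-characteristic linear boundary problem in standard form, and the compatibility conditions of all orders hold trivially. The assertions follow from the classical theory of such problems, including finite speed of propagation \cite{LY}, \cite{RM}.
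\end{proof}

\begin{lemma}\label{conj}
Let $Pv(y)=\sum_{k\in K}a_k(y)Dv(y+k)$, with bounded $a_k$, and let $\lambda=\sum_ka_k$. Let $\gamma>0$, and suppose that $\kappa=\gamma'/\gamma$ satisfies $|\kappa|\le a\le1$ and $|\kappa'|\le a|\kappa|$. Then
\[
\gamma P(\gamma^{-1}v)=Pv-\lambda\kappa v+O\big(|\kappa||Dv|_*+a|\kappa||v|_*\big).
\]
\end{lemma}

\begin{proof}
Write $Pv(y)=\sum_{m\in\bZ}\pi_m(y)v(y+m)$, so that $\sum m\pi_m=\lambda$. It remains to note that $\gamma(y)/\gamma(y+m)=1-m\kappa(y)+O(a|\kappa(y)|)$ and $v(y+m)=v(y)+O(|Dv|_*)$.
\end{proof}

\section{Construction of the expansion}

For $U=U(t,x)$ set
\[
\cN_h(U)=\partial_tU+F\big(t,x;(D_hU(t,x+kh))_{k\in K}\big).
\]
Let $U_0$ be the continuous function with $\partial_xU_0=u$, $\partial_tU_0=-f(u)$ and $U_0(0,0)=0$. If $\cN_h(U^h)=0$ on $h(\bZ+\frac12)$ and
\begin{equation}\label{Uini}
U^h(0,x)=U_0(0,x)+h\int_{-\infty}^{x/h}(\psi-\psi_0)(0,y)\,dy,
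\end{equation}
then $u^h=D_hU^h$ solves \eqref{scheme}, \eqref{ini}. From now on $y=(x-\xi(t))/h$.

\begin{theorem}\label{approx}
There are functions $u_0=u,u_1,\dots$, smooth up to the shock, and a smooth function $\eta(t)$, with the following property. For each $N\ge2$ and small $h$ there is a smooth $\bar U$ such that:
\begin{enumerate}
\item[(i)] $\cN_h(\bar U)=O(h^{N/2})$, and $\cN_h(\bar U)=0$ outside a fixed bounded set;
\item[(ii)] $\bar U(0,\cdot)$ differs from \eqref{Uini} by $O(h^N)$ in $\ell_2$;
\item[(iii)] $D_hU\big|_{U=\bar U}=\sum_{k<N/2}h^ku_k+O(h^{N/2}+e^{-\alpha|y|}+he^{-c|y|})$;
\item[(iv)] $D_h\bar U=\varphi(t,y-\eta(t))+O(h)$ for $y$ in bounded sets.
\end{enumerate}
\end{theorem}

\begin{proof}
We look for outer and inner approximations
\[
U^\pm=\sum_{k=0}^Nh^kU_k^\pm(t,x),\qquad U^{\rm in}=U_0(t,\xi(t))+\sum_{k=0}^{N-1}h^{k+1}\Phi_k(t,y),
\]
where $U_k^\pm$ is a smooth extension of $U_k$ from the side $\pm y>0$. The coefficient of $h^k$ in $\cN_h(U^\pm)$, $k\ge1$, vanishes if
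\begin{equation}\label{Uk}
\partial_tU_k+f'(u)\partial_xU_k=G_k .
\end{equation}
Here $G_k$ is determined by $U_0,\dots,U_{k-1}$. By consistency it vanishes where $u,U_1,\dots,U_{k-1}$ are locally constant. In particular,
\begin{equation}\label{G1}
G_1=-\sum_{k\in K}kA_k(t,x,u)\,\partial_xu .
\end{equation}
Since $\frac d{dt}U_0(t,\xi(t))=-q$, expanding $\cN_h(U^{\rm in})$ at fixed $y$ gives
\begin{equation}\label{Phik}
F[D\Phi_0]-s\Phi_0'=q,\qquad s\Phi_k'-F'[D\Phi_0]D\Phi_k=H_k\quad(k\ge1).
\end{equation}
Here $H_k$ is a polynomial in $y$, $\partial_t\Phi_{k-1}$ and shifts of $D\Phi_1,\dots,D\Phi_{k-1}$. Its coefficients are smooth functions of $t$ and of shifts of $D\Phi_0$. The matching conditions are
\begin{equation}\label{match}
\chi_\pm(\Phi_k-Q_k^\pm)\in\cE,\qquad Q_k^\pm=\sum_{m=0}^{k+1}\frac{y^m}{m!}\,\partial_x^mU^\pm_{k+1-m}(t,\xi(t)).
\end{equation}

Let $U_1$ solve \eqref{trans} with $G=G_1$ and $m=M$. Define $\eta$ by
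\begin{equation}\label{U1}
[U_1]=M-\eta[u],
\end{equation}
and set
\[
\Phi_0=U_1^-(t,\xi)+u_-y+\int_{-\infty}^y\big(\psi(t,y'-\eta)-u_-\big)\,dy'.
\]
The translated profile has excess mass $M-\eta[u]$, so \eqref{Phik} and \eqref{match} hold for $k=0$. For small $t$ we have $\eta=0$, and $\Phi_0$ does not depend on $t$. The translation preserves Assumption \ref{AP}. In the rest of this proof $\psi$ and $\cL_t$ refer to the translated profile, so the second equation in \eqref{Phik} reads $\cL_t\Phi_k=H_k$.

Let $k\ge1$, and suppose that $U_0,\dots,U_k$ and $\Phi_0,\dots,\Phi_{k-1}$ have been found. Then $\tilde Q^\pm=Q_k^\pm-U_{k+1}^\pm(t,\xi)$ is known. The residual of $\sum_{m\le k}h^mU^\pm_m$ at $x=\xi+hy$ is $O(h^{k+1})$ for fixed $y$. The vanishing of its coefficient of $h^k$ says that $Q_0^\pm,\dots,Q_{k-1}^\pm,\tilde Q^\pm$ satisfy the $k$-th equation in \eqref{Phik}. Hence, by \eqref{match} for the lower indices,
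\[
g:=H_k-\cL_t(\chi_+\tilde Q^++\chi_-\tilde Q^-)\in\cE .
\]
Let $W$ be given by Lemma \ref{inner}, with limits $W_\pm(t)$ at $\pm\infty$. Let $U_{k+1}$ solve \eqref{trans} with $G=G_{k+1}$ and $m=W_+-W_-$, and write $[U_{k+1}]=m+\eta_k[u]$. Then
\[
\Phi_k=\chi_+\tilde Q^++\chi_-\tilde Q^-+W-W_-+U_{k+1}^-(t,\xi)+\eta_k(\psi-u_-)
\]
satisfies \eqref{Phik} and \eqref{match}, because $\cL_t$ annihilates constants and $\psi$. For small $t$ the functions $H_k$ and $\tilde Q^\pm$ vanish by induction, and hence so do $W$, $m$, $\eta_k$ and $\Phi_k$. This justifies the use of Lemma \ref{outer}, and shows that $U_{k+1}(0,\cdot)=0$.

Take a smooth $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
\[
\bar U=\chi(h^{1/2}y)\,U^{\rm in}+\big(1-\chi(h^{1/2}y)\big)U^\pm\qquad\text{for }\pm y\ge0 .
\]
Let $|y|\le3h^{-1/2}$ and $\epsilon=h(1+|y|)$. By \eqref{match}, $h^kD\Phi_k=O(\epsilon^k)$ and $h^N\partial_t\Phi_{N-1}=O(\epsilon^N)$. Taylor's formula and \eqref{Phik} then give $\cN_h(U^{\rm in})=O(\epsilon^N)=O(h^{N/2})$. In the same region
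\[
U^{\rm in}-U^\pm=\sum_{k<N}h^{k+1}(\Phi_k-Q_k^\pm)+O(\epsilon^{N+1}),
\]
and the first derivatives of the remainder in $(t,x)$ are $O(\epsilon^N)$. So for $\pm y\ge\frac12h^{-1/2}$ the first derivatives of $\bar U-U^\pm$ are $O(h^{N/2})$. Since $\cN_h(U^\pm)=O(h^{N+1})$, we obtain (i).

The same formula gives (iii) and (iv), where $u_k$ is the coefficient of $h^k$ in the Taylor expansion of $D_hU^\pm$. In particular $u_1=\partial_xU_1$. At $t=0$ the function $U^{\rm in}$ equals \eqref{Uini} for small $|x|$, and $U^\pm$ differs from \eqref{Uini} by $O(he^{-\alpha|y|})$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{secproof}

Let $\bar u=D_h\bar U$ and $\tau=t/h$, so that $dy/d\tau=-s$ at a fixed grid point. We identify the grid with $\bZ+\frac12$. In the next two proofs $\varphi$ is the translated profile, and in $F[\bar u]$ and $F'[\bar u]$ the flux is evaluated at the current $(t,x)$.

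\begin{theorem}\label{stab}
For small $h$, every $\ell_2$-solution of
\begin{equation}\label{lin}
\partial_\tau W+F'[\bar u]DW=0
\end{equation}
satisfies $\|W(\tau_1)\|\le C\|W(\tau_0)\|$ for $0\le\tau_0\le\tau_1\le T/h$.
\end{theorem}

\begin{proof}
We choose a small $a\le\alpha/4$, then $\beta<a$ as in Lemma \ref{frozen}, and then a large $R$. Constants depend on $R$ only when written $C_R$. Let $u^\pm$ be smooth $\cU$-valued extensions of $u$ from the two sides, constant for large $|x|$. Set
\[
w_i^\pm=\chi_\pm(y)\,l_i(u^\pm)W,\qquad P_i^\pm v=\sum_ka_{ik}(t,x,u^\pm)Dv(\cdot+k).
\]
By Theorem \ref{approx}(iii), $\bar u-u^\pm=O(h+e^{-\alpha|y|})$ on the support of $\chi_\pm$. Therefore
\begin{equation}\label{diag}
\partial_\tau w_i^\pm+P_i^\pm w_i^\pm=O\big((h+e^{-\alpha|y|})|W|_*\big).
\end{equation}
Below, integrals are over $[\tau_0,\tau_1]$ and unmarked sums are over the grid. Put
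\begin{gather*}
B=\|W(\tau_0)\|^2+h\int\|W\|^2d\tau,\qquad I=\int\sum e^{-\alpha|y|/2}|W|^2d\tau,\\
z_{\rm in}^2=\sum_{(i,\pm)\ {\rm incoming}}\ \sum e^{-2a|y\mp R|}|w_i^\pm|^2,\qquad Z_{\rm in}=\int z_{\rm in}^2\,d\tau .
\end{gather*}
Define $z_{\rm out}$ and $Z_{\rm out}$ in the same way with the outgoing pairs.

\emph{Step 1: the unweighted estimate.} We use the theorem of Lax and Nirenberg \cite{LN}. It states that a difference operator $P$ with a fixed finite stencil, coefficients bounded in $C^2$ as functions of $x$, and a symbol with non-negative real part satisfies $\Re(Pv,v)\ge-Ch\|v\|^2$. Apply it to $P_i^\pm-c\chi^2(-D^2)^\ell$, where $\chi$ is a cut-off function of $x-\xi(t)$ with small support. For some $x_0>0$ we get
\begin{equation}\label{garding}
\Re(P_i^\pm v,v)\ge c\sum_{|x-\xi|\le x_0}|D^\ell v|^2-Ch\|v\|^2 .
\end{equation}
We may assume that $\varepsilon_i^\pm(\lambda_i(u^\pm)-s)\ge c$ for $|x-\xi|\le x_0$. From \eqref{diag} and \eqref{garding},
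\begin{equation}\label{E1}
\|W(\tau_1)\|^2\le C(B+I).
\end{equation}

\emph{Step 2: waves at distance $R$.} Fix $(i,\pm)$ and omit these indices. Set
\[
\gamma=\big(1+e^{\varepsilon a(y\mp R)}\big)^{-1},\qquad\kappa=\gamma'/\gamma=-\varepsilon a(1-\gamma),\qquad v=\gamma w .
\]
Then $|\kappa|\le a$ and $|\kappa'|\le a|\kappa|$. Lemma \ref{conj} and \eqref{diag} give
\[
\partial_\tau v+Pv=(\lambda-s)\kappa v+O\big(|\kappa||Dv|_*+a|\kappa||v|_*+\gamma(h+e^{-\alpha|y|})|W|_*\big).
\]
For $|x-\xi|\le x_0$ we have $(\lambda-s)\kappa\le-c|\kappa|$. Elsewhere $|\kappa|\gamma^2\le C_Rh$. By Plancherel's theorem, $\|DV\|^2\le\epsilon\|V\|^2+C_\epsilon\|D^\ell V\|^2$ for each $\epsilon>0$. Taking $V=|\kappa|^{1/2}v$ we find
\[
\sum|\kappa||Dv|^2\le(2\epsilon+C_\epsilon a^2)\sum|\kappa||v|^2+C_\epsilon\sum|\kappa||D^\ell v|^2 .
\]
Multiply the equation by $v$ and sum. Choosing first $\epsilon$ and then $a$ small, and using \eqref{garding} to absorb the term with $D^\ell v$, we obtain
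\[
\frac d{d\tau}\|v\|^2+c\sum|\kappa||v|^2\le C_Rh\|W\|^2+C\sum\gamma^2e^{-\alpha|y|}|W|^2 .
\]
Now $|\kappa|\gamma^2\ge\frac a8e^{-2a|y\mp R|}$ and $\gamma\le1$. For incoming pairs, moreover, $\gamma^2\le e^{-2aR}e^{2a|y|}$. Hence
\begin{equation}\label{E2}
Z_{\rm out}\le C_RB+CI,\qquad Z_{\rm in}\le C_RB+Ce^{-2aR}I .
\end{equation}

\emph{Step 3: the shock layer.} Let $Y=\zeta(y)W$, where $\zeta=1$ for $|y|\le R$, $\zeta=0$ for $|y|\ge R+1$, and $|\zeta'|\le2$. Divide $[\tau_0,\tau_1]$ into intervals of a fixed length $\sigma_0$, the last possibly shorter. Here $\sigma_0$ is such that the factor $Ce^{-c\sigma_0}$ in Lemma \ref{frozen} is at most $\frac12$.

On each interval freeze $t$ at the left end point. By Theorem \ref{approx}(iv), this changes the coefficients and the weight near the support of $Y$ by at most $C_Rh$. So $Y$ solves \eqref{frozeneq} with a source $g$, made up of these errors and of the commutator with $\zeta$. The commutator is supported within a bounded distance of $y=\pm R$. There it is diagonal in the variables $w_i^\pm$, up to terms of size $Ce^{-\alpha R}+C_Rh$. The weight there is comparable to $e^{\beta R}$ on incoming components and to $e^{-\beta R}$ on outgoing ones. Since $2\beta<\alpha$,
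\[
\|g\|_{t,\beta}\le C_Rh\|W\|+Ce^{\beta R}z_{\rm in}+Ce^{-\beta R}z_{\rm out}.
\]
Let $N_m$ be the value of $\|Y\|_{t,\beta}$ at the start of the $m$-th interval, and let $g_m$ be the integral of the right-hand side over that interval. The norm $\|W\|$ varies by a bounded factor on an interval. Thus Duhamel's formula gives $N_{m+1}\le\frac12N_m+Cg_m$, where the change of weight is absorbed by enlarging $C_R$. It also gives $\|Y\|_{t,\beta}\le C(N_m+g_m)$ on the $m$-th interval. Squaring and summing,
\begin{equation}\label{E3}
\int\|Y\|_{t,\beta}^2\,d\tau\le C_RB+Ce^{2\beta R}Z_{\rm in}+Ce^{-2\beta R}Z_{\rm out}.
\end{equation}

\emph{Step 4: conclusion.} Splitting the sum in $I$ at $|y|=R$ and using $2\beta<2a\le\alpha/2$, we get
\[
I\le C\int\|Y\|_{t,\beta}^2\,d\tau+Ce^{-\alpha R/2}(Z_{\rm in}+Z_{\rm out}).
\]
Together with \eqref{E2} and \eqref{E3} this yields
\[
I\le C_RB+C\big(e^{-2(a-\beta)R}+e^{-2\beta R}+e^{-\alpha R/2}\big)I .
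\]
Fix $R$ so large that the last term is at most $I/2$. Then \eqref{E1} gives $\|W(\tau_1)\|^2\le CB$, and Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=2J+6$ and write $U^h=\bar U+hW$. Then $\cN_h(U^h)=0$ is the differential equation
\[
\partial_\tau W+F[\bar u+DW]-F[\bar u]=-\cN_h(\bar U)
\]
in $\ell_2$, whose right-hand side has norm $O(h^{(N-1)/2})$. The function $\bar u$ stays in a compact subset of $\cU$, and the $\ell_2$-norm dominates the maximum norm. So the equation differs from \eqref{lin} by $O(h^{(N-1)/2}+\|W\|^2)$ while $\|W\|$ is small. By Theorem \ref{stab} and Duhamel's formula,
\[
\|W(\tau)\|\le Ch^{J+3/2}+Ch^{-1}\sup_{\tau'\le\tau}\|W(\tau')\|^2 .
\]
For small $h$, a continuity argument shows that $W$ exists up to $\tau=T/h$ and that $\|W\|\le2Ch^{J+3/2}$. Since $u^h=\bar u+DW$, estimate \eqref{exp} follows from Theorem \ref{approx}(iii).
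\end{proof}

\begin{remark}\label{RK}
Theorem \ref{main} also holds at the time levels of an explicit Runge--Kutta method of order $q_0$ with step $\Delta t\le h^{1+\epsilon}$, provided $\epsilon q_0\ge J+3$. Indeed, $\|Du^h\|$ is bounded while $\|W\|$ is small. So one step differs from the exact flow of $W$ by $O((\Delta t/h)^{q_0+1})$ in $\ell_2$. These jumps add $O(h^{\epsilon q_0-1})$ to Duhamel's formula.
\end{remark}

\begin{proof}[Proof of Corollary \ref{extrap}]
The first assertion follows from \eqref{exp} and the choice of the $c_m$. Let $x^0=jh$ maximise $|u^h_{j+1}-u^h_j|$. By \eqref{exp} with $J=0$, the maximum is at least $c$ and $|x^0-\xi|\le Ch$. Let $\Delta$ be the least multiple of $h$ exceeding $h\log^2h$. At grid points with $|x-x^0|\ge\Delta$ the error of $\tilde u^h$ is $O(h^{J+1})$. On each of these two half-lines define $\hat u$ by piecewise interpolation of degree $J$.

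Let $\pi^\pm$ be the polynomial of degree at most $J$ interpolating $\tilde u^h$ at $x^0\pm m\Delta$, $1\le m\le J+1$. Then $\pi^\pm-u^\pm=O(\Delta^{J+1})$ for $|x-x^0|\le\Delta$. In this window put $\hat u=\pi^\pm$ for $\pm(x-\hat\xi)>0$. Choose $\hat\xi$ so that
\[
\big(\pi^+(x^0)-\pi^-(x^0)\big)\cdot\int_{-X}^X(\hat u-u)\,dx=0 .
\]
The integral of $u$ is known from the data by conservation. As a function of $\hat\xi$, the left-hand side has derivative $-|[u]|^2+o(1)$. At $\hat\xi=\xi$ it is $O(h^{J+1}+\Delta^{J+2})=O(h^{J+1})$. So $\hat\xi$ exists and $|\hat\xi-\xi|\le Ch^{J+1}$. The $L_1$ bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
The function $U_1$ equals $0$ near $-\infty$ and $M(0)$ near $+\infty$. So \eqref{U1} gives
\begin{equation}\label{mass}
\int_\bR u_1(t,x)\,dx=M(0)-M(t)+\eta(t)[u](t),
\end{equation}
and the condition is necessary. Conversely, $G_1=0$ by \eqref{G1}. If the condition holds, then $M(0)1_{x>\xi(t)}$ solves the problem defining $U_1$, and hence $u_1=0$.
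\end{proof}

\section{Weak shocks and an example from gas dynamics}

\subsection{Proof of Theorem \ref{weak}}
Existence and spectral stability of weak semi-discrete profiles are known in related settings \cite{BH}, \cite{BHSZ}. We give a direct proof in the form required by Assumption \ref{AP}. The existence part uses the multiplier method of \cite{FP}, and the stability part uses Goodman's weights \cite{Go}.

Fix $t$, normalise $\nabla\lambda_p\cdot r_p=1$, and put $\delta=-l_p(u_-)[u]>0$. By Lax's theory of weak shocks,
\[
[u]=-\delta r_p(u_-)+O(\delta^2),\qquad\lambda_p(u_-)-s=\tfrac12\delta+O(\delta^2).
\]
Constants below do not depend on $\delta$. Since $\Re\widehat P_i/\sin^2(\theta/2)$ is a trigonometric polynomial, it remains bounded below for states near $v_*$.

\emph{Existence.} In this part all coefficients and eigenvectors are taken at $u_-$. The linear part of \eqref{prof} has the symbols $\nu_i(\theta)=\widehat P_i(\theta)/(\ii\theta)-s$. They satisfy $\nu_i(0)=\lambda_i-s$ and tend to $-s$ at infinity. They equal $-s$ on $2\pi\bZ\setminus\{0\}$, and have non-zero imaginary part at the other real $\theta\ne0$. Also
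\[
\nu_p(\delta\theta)=\delta(\tfrac12-\ii b\theta)+O\big(\delta^2(1+|\theta|^2)\big),\qquad b=-\sum_kka_{pk}\ge c .
\]
Fix $\alpha_0>0$ with $\alpha_0\le1/(4b)$ for all $t$. Treating separately the cases where $\delta|\theta|$ is below or above a small constant, we get
\begin{equation}\label{nu}
|\nu_i(\delta\theta)|\ge c\quad(i\ne p),\qquad\Big|\frac\delta{\nu_p(\delta\theta)}-\frac1{\frac12-\ii b\theta}\Big|\le C\delta\qquad\text{for }|\Im\theta|\le\alpha_0 .
\end{equation}
Let $Y=\delta y$, $S(Y)=(1+e^{-Y/(2b)})^{-1}$ and $H=\{Z:\cosh(\alpha_0Y)Z\in H^1\}$. We seek
\[
\psi(y)=u_-+[u]S(Y)+\delta Z(Y),\qquad Z\in H,\quad l_pZ(0)=0 .
\]
Define $\cG(Z)\in H$ by
\[
l_i\cG(Z)=\nu_i(-\ii\delta\partial_Y)^{-1}\,\delta^{-1}l_i\big(F[\cA\psi]-s\psi-q\big).
\]
For $Z=0$ the function $\delta^{-1}l_i(F[\cA\psi]-s\psi-q)$ vanishes at $\pm\infty$. Its $Y$-derivative is $O(\delta e^{-|Y|/(2b)})$ for $i\ne p$. For $i=p$ it is $O(\delta^2e^{-|Y|/(2b)})$, because $l_pf''(r_p,r_p)=1$ and $2bS'=S(1-S)$. By \eqref{nu}, $\cG(0)=O(\delta)$ in $H$, and $\cG'$ is Lipschitz near $0$ uniformly in $\delta$.

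The rescaled averages and shifts differ from the identity by $O(\delta)$ as maps from $H$ to the corresponding weighted $L_2$. So, up to $O(\delta)$ in operator norm, $\cG'(0)$ equals
\[
Z\mapsto Z-r_p(\tfrac12-b\partial_Y)^{-1}\big(S\,l_pf''(r_p,Z)\big).
\]
This map is triangular in the basis $r_i$. Its only non-trivial diagonal entry is $(\frac12-b\partial_Y)^{-1}(\frac12-S-b\partial_Y)$. The solutions of $bZ'=(\frac12-S)Z$ decay at both ends at the rate $1/(2b)>\alpha_0$. By variation of constants, this entry is therefore an isomorphism from $\{Z\in H:Z(0)=0\}$ onto $H$. The contraction principle gives a locally unique zero $Z=O(\delta)$ of $\cG$.

Set $\varrho=\delta^2e^{-\alpha_0\delta|y|}$. From $\varphi'=\cA\psi'$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{phi}
\varphi'(y)=-\delta^2S'(\delta y)\,r_p+O(\delta^{1/2}\varrho).
\end{equation}
In the unscaled variable, the implicit function theorem continues the profile smoothly to nearby $t$, under the same phase condition. The continuation agrees with the profiles just constructed by local uniqueness, which also holds with $\alpha_0/2$ in place of $\alpha_0$. Smoothness in $y$ and decay of all derivatives follow by differentiating $\psi=(F[\cA\psi]-q)/s$. For small $t$ the construction does not depend on $t$.

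\emph{Spectral stability.} Let $\beta\le\alpha_0\delta/4$, and let $\cL_tW=zW$ with $W\in X_{t,\beta}$ and $\Re z\ge0$. Coefficients and eigenvectors are now taken at $\varphi(y)$. Put $w=LW$ and $P_iv=\sum_ka_{ik}Dv(\cdot+k)$. By \eqref{phi}, $\varphi'=O(\varrho)$, and $\varphi'$ varies by $O(\delta^{1/2}\varrho)$ over the stencil. Hence
\begin{equation}\label{eig}
zw_i=sw_i'-P_iw_i-(\lambda_i-s)\,l_i(L^{-1})'w+O\big(\varrho|Dw|_*+\delta^{1/2}\varrho|w|\big).
\end{equation}
The operator $P_i$ is its limit at $-\infty$, plus
\[
v\mapsto\tfrac12\big(\lambda_i(\varphi)-\lambda_i(u_-)\big)\big(v(\cdot+1)-v(\cdot-1)\big),
\]
plus shifts of $D^2$ whose coefficients are $O(\delta)$ with derivatives $O(\varrho)$. Use Plancherel's theorem for the first part and summation by parts for the others. This gives
\begin{equation}\label{coerc}
\Re(P_iv,v)\ge c\|Dv\|^2-\frac12\int\lambda_i(\varphi)'|v|^2dy-C\delta^{1/2}\int\varrho|v|^2dy .
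\end{equation}

Let $\varrho_1=\delta^2e^{-\alpha_0\delta|y|/2}$, and let $\Lambda\ge1$ satisfy $\Lambda\delta\le1$. Put $v_p=w_p$. For $i\ne p$ put $v_i=\gamma_iw_i$, where
\[
\gamma_i(0)=1,\qquad\gamma_i'/\gamma_i=-\varepsilon_i(\beta+\Lambda\varrho_1),\qquad\varepsilon_i=\varepsilon_i^+=\varepsilon_i^- .
\]
Since $\gamma_i$ is comparable to $e^{-\varepsilon_i\beta y}$, all $v_i$ lie in $H^1$. Quotients of the weights are at most $Ce^{2\beta|y|}\le C\varrho_1/\varrho$. Write $E=\|Dv\|^2+\int\varrho_1|v|^2dy$.

For $i\ne p$ we have $|\lambda_i-s|\ge c$. Multiply \eqref{eig} by $\gamma_i\bar v_i$, integrate and take real parts. Lemma \ref{conj} with $a=C\delta$ and \eqref{coerc} yield
\[
\|Dv_i\|^2+\Lambda\int\varrho_1|v_i|^2dy\le C\int\varrho_1|v||v_i|\,dy+C\delta^{1/2}E .
\]
For $i=p$ we have $\lambda_p-s=O(\delta)$, and $-\lambda_p(\varphi)'=\delta^2S'(\delta y)+O(\delta^{1/2}\varrho)$ by \eqref{phi}. Hence
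\[
\|Dv_p\|^2+\delta^2\int_{|y|\le1/\delta}|v_p|^2dy\le C\delta^{1/2}E .
\]
On a coset of $\bZ$ we have $|v_p(y)|^2\le2|v_p(y')|^2+2|y-y'|\sum|Dv_p|^2$. Average over $|y'|\le1/\delta$, sum against $\varrho_1(y)$, and integrate over the cosets. This shows that the last left-hand side dominates $c\int\varrho_1|v_p|^2dy$. Adding the estimates and using Young's inequality, we obtain $E\le C(\Lambda^{-1}+\delta^{1/2})E$. Taking $\Lambda$ large and then $\delta_0$ small gives $W=0$. As $\delta(t)$ is bounded below on $[0,T]$, Assumption \ref{AP} follows.\qed

\subsection{Proof of Theorem \ref{gas}}
For \eqref{hyb} we have $\Re\widehat P_i=4\mu\vartheta\sin^2(\theta/2)$, so Theorems \ref{weak} and \ref{main} apply. The profiles, and hence $M$, do not depend on $\vartheta$. Use the superscripts $1$ and $2$ for density and momentum. The first component of \eqref{prof} is linear:
\[
\sum_ke_k\cA\psi^2(\cdot+k)-\mu D\cA\psi^1-s\psi^1=\psi_0^2-s\psi_0^1 .
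\]
Integrate it over $\bR$. Since $\sum e_k=1$ and $\sum ke_k=0$, we find
\begin{equation}\label{Mgas}
M^2(t)-s(t)M^1(t)=\mu[\rho](t).
\end{equation}

By \eqref{G1}, $G_1=\mu\vartheta\,\partial_xu$. Write $U_1=V+\tilde V$, where $V$ solves \eqref{trans} with $G=0$ and $m=M$. Then $V$ does not depend on $\vartheta$, and $\|\tilde V(t_0)\|\le Cd^{1/2}$ by Lemma \ref{outer}. As in \eqref{mass}, the integral of $\partial_xV(t_0,\cdot)$ over $x\ne\xi(t_0)$ equals $M(0)-M(t_0)$ modulo $[u](t_0)$. The Rankine--Hugoniot relation $[u^2]=s[u^1]$, the normalisation $M^1(0)=0$ and \eqref{Mgas} give
\[
\int_{x\ne\xi(t_0)}\partial_x\big(V^2-s(t_0)V^1\big)(t_0,x)\,dx=\mu\big([\rho](0)-[\rho](t_0)\big)\ne0 .
\]

Upstream all characteristics enter the shock, so $V$ is constant there. Hence there is a smooth vector function $g$, supported in a compact interval $\mathcal I$ strictly downstream, with $\int g\cdot\partial_xV(t_0,x)\,dx=1$. Then
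\[
\int g\cdot u_1(t_0,x)\,dx=1-\int g'\cdot\tilde V(t_0,x)\,dx\ge\tfrac12
\]
for $d\le d_0$. Therefore $\max_{\mathcal I}|u_1(t_0,\cdot)|\ge c$, with $c$ independent of $\vartheta$. The theorem follows from \eqref{exp} with $J=1$.\qed

\begin{thebibliography}{99}
\bibitem{BBJ} P. Baiti, A. Bressan and H. K. Jenssen, An instability of the Godunov scheme, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{BHSZ} M. Beck, H. J. Hupkes, B. Sandstede and K. Zumbrun, Nonlinear stability of semidiscrete shocks for two-sided schemes, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{BH} S. Benzoni-Gavage and P. Huot, Existence of semi-discrete shocks, \emph{Discrete Contin. Dyn. Syst.} 8 (2002).
\bibitem{BHR} S. Benzoni-Gavage, P. Huot and F. Rousset, Nonlinear stability of semidiscrete shock waves, \emph{SIAM J. Math. Anal.} 35 (2003).
\bibitem{Bi} S. Bianchini, BV solutions of the semidiscrete upwind scheme, \emph{Arch. Ration. Mech. Anal.} 167 (2003).
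\bibitem{CC} J. Casper and M. H. Carpenter, Computational considerations for the simulation of shock-induced sound, \emph{SIAM J. Sci. Comput.} 19 (1998).
\bibitem{CKKO} S. Chu, O. A. Kovyrkina, A. Kurganov and V. V. Ostapenko, Experimental convergence rate study for three shock-capturing schemes and development of highly accurate combined schemes, arXiv:2304.10960.
\bibitem{ES} B. Engquist and B. Sj\"ogreen, The convergence rate of finite difference schemes in the presence of shocks, \emph{SIAM J. Numer. Anal.} 35 (1998).
\bibitem{EY} B. Engquist and S.-H. Yu, Convergence of Lax--Wendroff scheme for piecewise smooth solutions with shocks, IMA preprint.
\bibitem{FP} G. Friesecke and R. L. Pego, Solitary waves on FPU lattices I, \emph{Nonlinearity} 12 (1999).
\bibitem{GU} M. Giles and S. Ulbrich, Convergence of linearized and adjoint approximations for discontinuous solutions of conservation laws, Parts 1 and 2, \emph{SIAM J. Numer. Anal.} 48 (2010).
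\bibitem{Go} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Ration. Mech. Anal.} 95 (1986).
\bibitem{GX} J. Goodman and Z. Xin, Viscous limits for piecewise smooth solutions to systems of conservation laws, \emph{Arch. Ration. Mech. Anal.} 121 (1992).
\bibitem{GM} I. Gy\"ongy and A. Millet, Accelerated finite elements schemes for parabolic stochastic partial differential equations, arXiv:1812.02225.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.
\bibitem{JS} G.-S. Jiang and C.-W. Shu, Efficient implementation of weighted ENO schemes, \emph{J. Comput. Phys.} 126 (1996).
\bibitem{KEN} G. Kreiss, G. Efraimsson and J. Nordstr\"om, Elimination of first order errors in shock calculations, \emph{SIAM J. Numer. Anal.} 38 (2001).
\bibitem{LN} P. D. Lax and L. Nirenberg, On stability for difference schemes: a sharp form of G{\aa}rding's inequality, \emph{Comm. Pure Appl. Math.} 19 (1966).
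\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{RM} J. Rauch and F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974).
\bibitem{Ro} F. Rousset, Viscous approximation of strong shocks of systems of conservation laws, \emph{SIAM J. Math. Anal.} 35 (2003).
\bibitem{Sa} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976).
\bibitem{SK} M. Siklosi and G. Kreiss, Elimination of first order errors in time dependent shock calculations, \emph{SIAM J. Numer. Anal.} 41 (2003).
\bibitem{St} G. Strang, Accurate partial difference methods II. Non-linear problems, \emph{Numer. Math.} 6 (1964).
\end{thebibliography}

\end{document}
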